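\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hdet}{hdet}
\newcommand{\J}{\mathbb{J}}
\newcommand{\dv}{\mathrm{div}_{\varsigma}\nu}

\begin{document}

\title[Nakayama automorphisms of double Ore extensions]{Nakayama automorphisms of graded double Ore extensions from two derivatives of the superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a graded double Ore extension of a Koszul Artin-Schelter regular algebra. Cao, Shen and Wang expressed the Nakayama automorphism of $B$ through a determinant, a homological determinant and a skew divergence. We give a short proof of their formula by comparing the derivatives of the twisted superpotential of $B$ in its first and second tensor factors. No explicit resolution over $B$ is constructed and no Yoneda product is computed. The same proof covers extensions with a nonzero tail.
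\end{abstract}

\maketitle

\section*{Introduction}

The Nakayama automorphism of an Artin-Schelter regular algebra measures its failure to be Calabi-Yau, and it restricts the Hopf actions that the algebra admits (see \cite{CWZ,RRZ}). Many regular algebras are built by adjoining variables to smaller ones, so one wants to know how this automorphism changes in the process. For Ore extensions, its general shape was found by Liu, Wang and Wu \cite{LWW}. The contribution of the skew derivation was identified as a divergence by Liu and Ma \cite{LM} over polynomial algebras, and by Shen and Guo \cite{SG} over Koszul regular algebras.

A double Ore extension, in the sense of Zhang and Zhang \cite{ZZ}, adjoins a column $Y=(y_1,y_2)^T$ of two variables to an algebra $A$, subject to
\begin{equation}\label{eq:B}
Ya=\varsigma(a)Y+\nu(a)\quad(a\in A),\qquad
Y^T\J Y=\kappa^TY+\kappa_0,\qquad
\J=\begin{pmatrix}-p_{11}&-p_{12}\\1&0\end{pmatrix}.
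\end{equation}
The pair $(\kappa,\kappa_0)$ is called the tail. Zhu, Van Oystaeyen and Zhang \cite{ZVZ} computed the Nakayama automorphism for Koszul regular $A$ when $\nu$ and the tail vanish. Shen, Zhou and Lu \cite{SZL} allowed $\nu\neq0$ under noetherian hypotheses, but left the component in $A$ of the image of $Y$ undetermined. Cao, Shen and Wang \cite{CSW} found this component by introducing the $\varsigma$-divergence $\dv$ (Definition \ref{def:div}). Their main theorem \cite[Theorem 3.6]{CSW} is the case of zero tail in the following statement.

\begin{theorem}[Theorem \ref{thm:main}]
Let $B$ be a graded double Ore extension \eqref{eq:B} of a Koszul Artin-Schelter regular algebra $A$. Then
$$
{\mu_B}_{\mid A}=(\det\varsigma)^{-1}\mu_A,\qquad
\mu_B(Y)=-(\J^T)^{-1}\J\big((\hdet\varsigma)Y+\dv\big)+(\J^T)^{-1}(\det\varsigma)^{-1}\mu_A(\kappa).
$$
\end{theorem}

The proof in \cite{CSW} attaches four families of maps to $\nu$, builds the minimal resolution of $k_B$ as an iterated mapping cone, and lifts cocycles along it to compute Yoneda products. We work instead with the twisted superpotential $\hat\omega$ of $B$, without ever computing all of it. Let $\partial\hat\omega$ and $\partial'\hat\omega$ be its derivatives with respect to $Y$ in the first and in the second tensor factor. The recursion that defines $\dv$ gives two expressions for $\partial\hat\omega$, and the relations \eqref{eq:B} turn one of them into an expression for $\partial'\hat\omega$. By cyclic symmetry, the two derivatives differ by a rotation twisted by $\mu_B$. The resulting identity \eqref{eq:key} contains both formulas of the theorem.

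Reading a Nakayama automorphism from a superpotential is a known method (see \cite{BSW,DV,HVZ,MS}). The recursion \eqref{eq:pair} and the divergence come from \cite{SG,CSW}, and our tensor $S_d(\omega)$ is a column version of the superpotentials of Ore extensions in \cite{HVZ,SG}. In \cite{CSW}, a full expression for $\hat\omega$ is verified after $\mu_B$ has been found. We neither use nor reprove that expression, and no result of \cite{CSW} is assumed. The results we quote are collected in Theorem \ref{thm:known} and Proposition \ref{prop:ZZ}.

Section 1 contains background and notation. In Section 2 we show that $B$ is Koszul and interpret the recursion inside its Koszul complex. Section 3 proves the theorem.

\section{Preliminaries}

We work over an arbitrary field $k$. Products in a tensor algebra are written by juxtaposition, so $V^m$ means $V^{\otimes m}$. For a quadratic algebra $A=T(V)/(R)$ with $\dim V<\infty$, put
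$$
W_0=k,\qquad W_1=V,\qquad W_i=\bigcap_{s=0}^{i-2}V^sRV^{i-2-s}\quad(i\geq2).
$$
Then $W_{i+1}\subseteq W_iV\cap VW_i$, with equality for $i\geq2$. A connected graded algebra $A$ is \emph{Koszul} if each $\Tor_i^A(k,k)$ is concentrated in degree $i$. In that case $A$ is quadratic, and the Koszul complex $K=W_\bullet\otimes A$ is the minimal free resolution of $k_A$.

A connected graded algebra $A$ is \emph{Artin-Schelter regular} (\emph{AS-regular}) of dimension $d$ if its global dimension is $d$ and $\Ext^i_A(k,A)$ is one-dimensional for $i=d$ and zero otherwise. Its \emph{Nakayama automorphism} $\mu_A$ is determined by $\Ext^d_{A^e}(A,A^e)\cong A^{\mu_A}$, up to a shift of degree, where the twist is on the right.

\begin{theorem}\label{thm:known}
Let $A=T(V)/(R)$ be a Koszul AS-regular algebra of dimension $d\geq1$, and let $x_1,\dots,x_n$ be a basis of $V$.
\begin{enumerate}
\item \cite[Proposition 5.10]{Sm} The Koszul dual $\bigoplus_iW_i^*$ is Frobenius. That is, $W_i=0$ for $i>d$, the space $W_d=k\omega$ is one-dimensional, and for $i\leq d$ every element of $W_i$ has the form $(\id^{\otimes i}\otimes\psi)(\omega)$ with $\psi\in(V^{d-i})^*$. In particular, if $\omega=\sum_sx_s\omega_s$, then $\omega_1,\dots,\omega_n\in W_{d-1}$ are linearly independent.
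\item \cite[Lemma 4.3]{HVZ}, \cite[Theorem 4.4]{MS} The element $\omega$ is a twisted superpotential:
$$\omega=(-1)^{d-1}\sum\nolimits_s\omega_s\,\mu_A(x_s).$$
\item \cite[Section 4]{MS} $\mu_A$ commutes with every graded automorphism of $A$.
\end{enumerate}
\end{theorem}

Part (b) goes back to Van den Bergh \cite{V}. The automorphism called Nakayama in \cite{MS} is our $\mu_A^{-1}$.

\subsection{Notation}
We write $X^{\oplus2}$ for the columns with two entries in $X$. A linear map, or multiplication by a single tensor, is applied to a column entry by entry. If $f$ and $g$ are linear maps from subspaces of $V^i$ and $V^j$ to matrices over a tensor algebra, then $f\boxtimes g$ is defined by the matrix product
$$(f\boxtimes g)(ww')=f(w)g(w').$$

A linear map $F:V\to M_2(V)$ is an element of the algebra $M_2(\End V)$, whose product is denoted by $\bullet$. This algebra acts on columns of tensors whose first factor lies in $V$, by $(F\cdot u)_a=\sum_b(F_{ab}\otimes\id)(u_b)$. Thus $F\cdot(vz)=F(v)z$ for $v\in V$ and any column $z$.

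\subsection{Homological determinant}
Let $A=T(V)/(R)$ be Koszul and let $\varsigma:A\to M_2(A)$ be a graded algebra homomorphism. Assume that $\varsigma$ is \emph{invertible} in the sense of \cite{ZZ}: its transpose $\varsigma^T$ has an inverse in $M_2(\End A)$ which is an algebra homomorphism. Let $\sigma:T(V)\to M_2(T(V))$ be the algebra homomorphism extending $\varsigma_{\mid V}$. Since $\sigma(R)\subseteq M_2(R)$, we have $\sigma(W_i)\subseteq M_2(W_i)$ for all $i$.

Now let $A$ be AS-regular of dimension $d$. View the elements of $K\oplus K$ as rows, and let $a\in A$ act by right multiplication by $\varsigma(a)$. This gives a second resolution $(K\oplus K)^\varsigma$ of $k\oplus k$. A graded chain map $K\oplus K\to(K\oplus K)^\varsigma$ over the identity sends $(\omega,0)$ and $(0,\omega)$ to the rows of $H\omega$, for some $H\in M_2(k)$. The matrix $H$, which describes the induced map on $\Ext^d$, is the \emph{homological determinant} $\hdet\varsigma$ (see \cite{ZVZ,SZL,CSW}). The next lemma is \cite[Theorem 1.8]{CSW}, and we include its short proof.

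\begin{lemma}\label{lem:hdet}
$\sigma(\omega)=(\hdet\varsigma)\,\omega$.
\end{lemma}
\begin{proof}
Send $w\otimes a$ in the $p$-th copy of $K$ to the $p$-th row of the matrix product $\sigma(w)\otimes\varsigma(a)$. Since $\sigma$ and $\varsigma$ are multiplicative and agree on $V$, this is an $A$-linear chain map over the identity. Evaluate it at $\omega\otimes1$.
\end{proof}

\section{Double Ore extensions of Koszul algebras}

Let $A=T(V)/(R)$ be Koszul and let $B$ be a \emph{graded double Ore extension} of $A$. Thus $B$ is a graded algebra containing $A$, it is a free left $A$-module on the monomials $y_1^iy_2^j$ with $\deg y_1=\deg y_2=1$, and \eqref{eq:B} holds. Here $p_{12}\neq0$, the map $\varsigma:A\to M_2(A)$ is an invertible graded algebra homomorphism, $\nu:A\to A^{\oplus2}$ is a $\varsigma$-derivation of degree one, $\kappa\in V^{\oplus2}$ and $\kappa_0\in A_2$. The \emph{determinant} of $\varsigma$ is
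$$\det\varsigma=\varsigma_{22}\varsigma_{11}-p_{12}\varsigma_{12}\varsigma_{21}-p_{11}\varsigma_{12}\varsigma_{11}.$$

\begin{proposition}\label{prop:ZZ}
\begin{enumerate}
\item \cite[(R3.1)--(R3.3) and Proposition 2.1]{ZZ} The map $\det\varsigma$ is a graded automorphism of $A$, and $\varsigma^T\bullet\J\bullet\varsigma=\J\det\varsigma$.
\item \cite[Theorem 0.2]{ZZ} If $A$ is AS-regular of dimension $d$, then $B$ is AS-regular of dimension $d+2$.
\end{enumerate}
\end{proposition}

The field in \cite{ZZ} is algebraically closed, but these statements are unaffected by extension of scalars. Put $D=(\det\varsigma)_{\mid V}$. In $M_2(\End V)$ we have
\begin{equation}\label{eq:det}
\sigma^T\bullet\J\bullet\sigma=\J D.
\end{equation}
So $\sigma$ is left invertible, hence invertible, in this finite-dimensional algebra. As in \cite{CSW}, its inverse is denoted by $\sigma^{-T}$.

\subsection{Koszulity and quadratic relations}
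For zero tail the next result is in \cite[Theorem 5.3]{CG} and \cite[Corollary 2.13]{CSW}.

\begin{proposition}\label{prop:koszul}
The algebra $B$ is Koszul.
\end{proposition}
\begin{proof}
By \eqref{eq:B}, $A_{\geq1}B$ is an ideal, and the quotient $J=k\otimes_AB$ is $k\langle y_1,y_2\rangle/(Y^T\J Y)$. Since ${}_AB$ is free, $\Tor^B_i(J,k)=\Tor^A_i(k,k)$ is concentrated in degree $i$. The standard resolution
$$0\to J(-2)\to J(-1)^{\oplus2}\to J\to k\to0$$
is an exact sequence of right $B$-modules. So every degree occurring in $\Tor_i^B(k,k)$ occurs in $\Tor^B_{i-j}(J(-j),k)$ for some $j\in\{0,1,2\}$, and is therefore equal to $i$.
\end{proof}

Write $B=T(\hat V)/(\hat R)$, where $\hat V=V\oplus ky_1\oplus ky_2$, and let $\hat W_i\supseteq W_i$ be the corresponding spaces. From now on all products are taken in $T(\hat V)$. A \emph{lift} of $\nu$ is a linear map $\delta:V\to(V^2)^{\oplus2}$ inducing $\nu_{\mid V}$. Choose any lift, and represent $\kappa_0$ by an element of $V^2$. Then $\hat R$ is spanned by
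\begin{equation}\label{eq:R}
R,\qquad Y^T\J Y-\kappa^TY-\kappa_0,\qquad\text{the entries of }\ Yv-\sigma(v)Y-\delta(v)\quad(v\in V),
\end{equation}
because these relations reduce every quadratic tensor to a left $A$-linear combination of the $y_1^iy_2^j$.

Let $y_1^*,y_2^*\in\hat V^*$ vanish on $V$ and be dual to $y_1,y_2$. For a homogeneous tensor $z$, let $\partial z$ be the column obtained by applying $y_1^*$ and $y_2^*$ to the first factor of $z$. Let $\partial'z$ be the column obtained by applying them to the second factor. We write
$$z\equiv z'\quad\text{if}\quad z-z'\in V\,T(\hat V),$$
and likewise for columns. In positive degrees, $z\equiv0$ if and only if $\partial z=0$.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item Let $z\in\hat R\hat V^m$. There are unique $c\in\hat V^m$ and $u\in(V\hat V^m)^{\oplus2}$ with $\partial z=\J(Yc-\sigma\cdot u)$, and they satisfy
$$\partial'z=(\J^TY-\kappa)c+(\J D)\cdot u.$$
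\item If $z\in\hat W_i$ and $z\equiv0$, then $z\in W_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Uniqueness holds because $\J$ and $\sigma$ are invertible. For the rest we may assume that $m=0$ and that $z$ is one of the elements \eqref{eq:R}. For the first kind take $(c,u)=(0,0)$, and for the second take $(c,u)=(1,0)$. For the third kind, $\partial z\in V^{\oplus2}$ and $\partial'z=-\sigma^T\cdot\partial z$. Writing $\partial z=-\J(\sigma\cdot u)$, we get $\partial'z=(\J D)\cdot u$ from \eqref{eq:det}.

(b) By \eqref{eq:R}, $\hat R\cap V\hat V=R$. So if $z\in\hat W_i$ lies in $V^{s+1}\hat V^{i-s-1}$, with $s\leq i-2$, then it lies in $V^sR\hat V^{i-s-2}$. Apply this for $s=0,1,\dots,i-2$ in turn.
\end{proof}

\subsection{Sequence pairs}

\begin{definition}\label{def:pair}
A \emph{sequence pair} for $\nu$ consists of linear maps
$$\delta_{i,r}:W_i\to(W_iV)^{\oplus2},\qquad\delta_{i,l}:W_i\to(VW_i)^{\oplus2}\qquad(i\geq1)$$
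such that $\delta_{1,r}=\delta_{1,l}$ is a lift of $\nu$ and, on $W_i$ for $i\geq2$,
\begin{equation}\label{eq:pair}
\delta_{i,r}+(-1)^i\delta_{i,l}=\sigma\boxtimes\delta_{i-1,r}+(-1)^i\delta_{i-1,l}\boxtimes\id.
\end{equation}
\end{definition}

These conditions are among those imposed in \cite[Lemma 2.8]{CSW}, so our results apply to every pair considered there. The meaning of \eqref{eq:pair} is that two ways of building elements of $\hat W_{i+1}$, from the right and from the left, give the same answer.

\begin{lemma}\label{lem:S}
Given a sequence pair, there are linear maps $S_i:W_i\to\hat W_{i+1}^{\oplus2}$ such that $S_0(1)=Y$ and, for $i\geq1$ and $w\in W_i$,
\begin{align}
S_i(w)&=(S_{i-1}\boxtimes\id)(w)+(-1)^i\big(\sigma(w)Y+\delta_{i,r}(w)\big),\label{eq:right}\\
S_i(w)&=Yw-(\sigma\boxtimes S_{i-1})(w)-\delta_{i,l}(w).\label{eq:left}
\end{align}
In particular, $S_i(w)\equiv Yw$.
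\end{lemma}
\begin{proof}
For $i=1$ both right-hand sides equal $Yw-\sigma(w)Y-\delta_{1,r}(w)$, which has entries in $\hat R$. Let $i\geq2$. Formulas \eqref{eq:left} and \eqref{eq:right} for $i-1$ give
\begin{align*}
(S_{i-1}\boxtimes\id)(w)&=Yw-(\sigma\boxtimes S_{i-2}\boxtimes\id)(w)-(\delta_{i-1,l}\boxtimes\id)(w),\\
(\sigma\boxtimes S_{i-1})(w)&=(\sigma\boxtimes S_{i-2}\boxtimes\id)(w)-(-1)^i\big(\sigma(w)Y+(\sigma\boxtimes\delta_{i-1,r})(w)\big).
\end{align*}
Adding these, we see that the right-hand sides of \eqref{eq:right} and \eqref{eq:left} agree if and only if \eqref{eq:pair} holds. The first has entries in $\hat W_i\hat V$ and the second in $\hat V\hat W_i$, so their common value has entries in $\hat W_{i+1}$.
\end{proof}

\section{Nakayama automorphisms of double Ore extensions}

Now let $A$ be Koszul AS-regular of dimension $d$. By Propositions \ref{prop:ZZ} and \ref{prop:koszul}, Theorem \ref{thm:known} applies to $B$. Let $\hat\omega$ span $\hat W_{d+2}$, and define the twisted rotation $\rho$ by $\rho(vz)=z\,\mu_B(v)$ for $v\in\hat V$ and $z\in T(\hat V)$. Theorem \ref{thm:known}(b) says that $\rho(\hat\omega)=(-1)^{d+1}\hat\omega$. Since $\rho$ moves the second factor to the first place, $\partial\rho=\rho\partial'$. Hence
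\begin{equation}\label{eq:cyclic}
(-1)^{d+1}\partial\hat\omega=\rho(\partial'\hat\omega).
\end{equation}

If $d=0$, then $A=k$, $\hdet\varsigma$ is the identity matrix, and the divergence and the tail vanish. Here $\hat\omega=Y^T\J Y$, and \eqref{eq:cyclic} reads $-\J Y=\J^T\mu_B(Y)$, which is the theorem. We assume $d\geq1$ from now on, and write $\omega=\sum_sx_s\omega_s$ as in Theorem \ref{thm:known}.

\subsection{Twisted superpotential}

\begin{lemma}\label{lem:Omega}
One can scale $\hat\omega$ so that the column $\Omega=\J^{-1}\partial\hat\omega\in\hat W_{d+1}^{\oplus2}$ satisfies $\Omega\equiv Y\omega$. Then $\Omega=S_d(\omega)$ for every sequence pair.
\end{lemma}
\begin{proof}
Since $W_{d+1}=W_{d+2}=0$, Lemma \ref{lem:rel}(b) shows that no nonzero element of $\hat W_{d+1}$ or $\hat W_{d+2}$ is $\equiv0$. Hence $\Omega\neq0$, and then $\Omega\not\equiv0$. By Lemma \ref{lem:rel}(a), $\Omega\equiv Yc$ for some $c\neq0$.

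The first entry $\Omega_1$ of $\Omega$ has $\partial\Omega_1=(c,0)^T$, so $c\in\hat W_d$. Lemma \ref{lem:rel}(a), applied to $\Omega_1$, gives $(c,0)^T\equiv\J Yc'$ for some $c'$. The second entry reads $0\equiv y_1c'$, so $c'=0$ and $c\equiv0$. Thus $c\in W_d$ by Lemma \ref{lem:rel}(b), and we scale so that $c=\omega$.

Finally, the entries of $\Omega-S_d(\omega)$ lie in $\hat W_{d+1}$ and are $\equiv0$, so they vanish.
\end{proof}

We keep this scaling of $\hat\omega$.

\subsection{Skew divergence}

\begin{definition}[{\cite[Definition 3.2]{CSW}}]\label{def:div}
Given a sequence pair, define $\delta_r,\delta_l\in V^{\oplus2}$ by $\delta_{d,r}(\omega)=\omega\,\delta_r$ and $\delta_{d,l}(\omega)=\delta_l\,\omega$. The \emph{$\varsigma$-divergence} of $\nu$ is
$$\dv=\delta_r+\mu_A(\sigma^{-T}\cdot\delta_l).$$
\end{definition}

Theorem \ref{thm:main} will show that $\dv$ does not depend on the pair. The next proposition serves only to show that the definition is not empty.

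\begin{proposition}
A sequence pair for $\nu$ exists.
\end{proposition}
\begin{proof}
Choose a lift $\delta_{1,r}=\delta_{1,l}$, and define $S_0$ and $S_1$ as in Lemma \ref{lem:S}. Let $2\leq i\leq d$. By Theorem \ref{thm:known}(a), we can choose $\psi_w\in(\hat V^{d-i})^*$, linear in $w\in W_i$, with $w=(\id^{\otimes i}\otimes\psi_w)(\omega)$. Put $S_i(w)=(\id^{\otimes i+1}\otimes\psi_w)(\Omega)$. This column has entries in $\hat W_{i+1}$, and $S_i(w)\equiv Yw$. Now define $\delta_{i,r}$ and $\delta_{i,l}$ by \eqref{eq:right} and \eqref{eq:left}. The computation in Lemma \ref{lem:S} gives \eqref{eq:pair}, and it remains to check the targets of these maps.

The columns $\delta_{i,r}(w)$ and $\delta_{i,l}(w)$ are $\equiv0$ and have entries in $\hat W_i\hat V$ and $\hat V\hat W_i$, respectively. So their entries lie in $W_i\hat V$, by Lemma \ref{lem:rel}(b), and in $V\hat W_i$. By induction, the right-hand side of \eqref{eq:pair} has entries in $V^{i+1}$. As $i\geq2$, it follows from \eqref{eq:pair} that $\delta_{i,l}(w)$ has entries in $V^2\hat V^{i-1}$, hence in $VW_i$ by Lemma \ref{lem:rel}(b). Using \eqref{eq:pair} again, $\delta_{i,r}(w)$ has entries in $V^{i+1}\cap W_i\hat V=W_iV$.
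\end{proof}

\subsection{Nakayama automorphisms}

\begin{theorem}\label{thm:main}
Let $B$ be a graded double Ore extension \eqref{eq:B} of a Koszul AS-regular algebra $A$. Then ${\mu_B}_{\mid A}=(\det\varsigma)^{-1}\mu_A$, and for every sequence pair
$$
\mu_B(Y)=-(\J^T)^{-1}\J\big((\hdet\varsigma)Y+\dv\big)+(\J^T)^{-1}(\det\varsigma)^{-1}\mu_A(\kappa).
$$
In particular, $\dv$ is independent of the sequence pair.
\end{theorem}
\begin{proof}
Put $H=\hdet\varsigma$, $\ell=\sigma^{-T}\cdot\delta_l$ and $Z_s=S_{d-1}(\omega_s)$. By Lemma \ref{lem:Omega}, $\partial\hat\omega=\J S_d(\omega)$. We expand this in two ways.

First apply \eqref{eq:right} to $\omega=(-1)^{d-1}\sum_s\omega_s\mu_A(x_s)$. With Lemma \ref{lem:hdet}, this gives
\begin{equation}\label{eq:first}
(-1)^{d+1}\partial\hat\omega=\sum_s\J Z_s\,\mu_A(x_s)-\omega\,\J(HY+\delta_r).
\end{equation}
Next apply \eqref{eq:left} to $\omega=\sum_sx_s\omega_s$. This gives $\partial\hat\omega=\J(Y\omega-\sigma\cdot u)$ with $u=\sum_sx_sZ_s+\ell\omega$. By Lemma \ref{lem:rel}(a),
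\begin{equation}\label{eq:second}
\partial'\hat\omega=\sum_sD(x_s)\,\J Z_s+\big(\J^TY-\kappa+\J D(\ell)\big)\,\omega.
\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:cyclic}, we obtain
\begin{equation}\label{eq:key}
\sum_s\J Z_s\,(\mu_A-\mu_BD)(x_s)
=\omega\,\Big(\J^T\mu_B(Y)-\mu_B(\kappa)+\J\big(HY+\delta_r+\mu_BD(\ell)\big)\Big).
\end{equation}

The right-hand side is $\equiv0$, while $Z_s\equiv Y\omega_s$. Therefore $\sum_s\omega_s\,(\mu_A-\mu_BD)(x_s)=0$. The $\omega_s$ are linearly independent, so $\mu_BD=\mu_A$ on $V$. Since $V$ generates $A$, Theorem \ref{thm:known}(c) gives
$${\mu_B}_{\mid A}=\mu_A(\det\varsigma)^{-1}=(\det\varsigma)^{-1}\mu_A.$$

The left-hand side of \eqref{eq:key} is now zero, and $\delta_r+\mu_BD(\ell)=\delta_r+\mu_A(\ell)=\dv$. Cancelling $\omega$ leaves
$$\J^T\mu_B(Y)=-\J(HY+\dv)+\mu_B(\kappa),$$
which is the second formula. It determines $\dv$ in terms of data that do not involve the sequence pair.
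\end{proof}

The following example shows the divergence and the tail contributing together.

\begin{example}
Let $a,b\in k$, and let $B$ be generated by $x,y_1,y_2$ with relations
$$y_1x=xy_1,\qquad y_2x=xy_2+ax^2,\qquad y_2y_1=y_1y_2+bxy_1.$$
This is a graded double Ore extension of $A=k[x]$ with $p_{12}=1$, $p_{11}=0$ and $\kappa=(bx,0)^T$. Here $\omega=x$, and $\mu_A$, $\det\varsigma$ and $\hdet\varsigma$ are identities. Also $\delta_r=\delta_l=(0,ax)^T$, so $\dv=(0,2ax)^T$. Since $(\J^T)^{-1}=\J$ and $\J^2=-1$, Theorem \ref{thm:main} shows that $\mu_B$ fixes $x$ and $y_1$, and that
$$\mu_B(y_2)=y_2+(2a+b)x.$$
The algebra $B$ is also the Ore extension of $k[x,y_1]$ by the derivation $ax^2\,\partial/\partial x+bxy_1\,\partial/\partial y_1$. The ordinary divergence of this derivation is $(2a+b)x$, in agreement with \cite{LM}.
\end{example}

\end{document}
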